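\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]

\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\rSPR}{\mathrm{rSPR}}
\newcommand{\SNPR}{\mathrm{SNPR}}
\newcommand{\tc}{\mathrm{tc}}
\newcommand{\AD}{\mathrm{AD}}

\title{Bounding the SNPR distance between two arbitrary phylogenetic networks using common digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kelk, Linz, and Semple used agreement digraphs to determine a weighted subnet prune and regraft (SNPR) distance between two tree-child networks up to a factor of two. In this paper, we obtain bounds of this kind with no tree-child hypothesis. For any two rooted binary phylogenetic networks, we define a measure $m$ in terms of the digraphs that both networks display. We show that the unweighted SNPR distance lies between $\frac12 m$ and $m$, and that both bounds are tight. This lowers the factor six in Klawitter's comparison of the SNPR and agreement distances to the optimal factor two. For the weighted distance we get below a factor of two: it lies between $m$ and $\frac{15}{8}m$, and it can be as large as $\frac32 m$. Lastly, for tree-child networks, we strengthen the lower bound of Kelk, Linz, and Semple to one that is attained at every possible value of the distance.
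\end{abstract}

\section{Introduction}

The rooted subtree prune and regraft (rSPR) distance between two phylogenetic trees is defined by shortest sequences of rearrangements, but it can be read off from a single static object, a maximum agreement forest~\cite{bordewich05,hein96}. Much of what is known about computing the distance rests on this fact. Bordewich, Linz, and Semple~\cite{bordewich17} extended rSPR to rooted phylogenetic networks. Their subnet prune and regraft (SNPR) operation adds an edge, deletes an edge, or moves the tail of an edge. It is natural to ask how closely a static object can describe the resulting distance.

If one of the two networks is a tree, then Klawitter and Linz~\cite{klawitter19b} gave an exact description. For two arbitrary networks, Klawitter~\cite{klawitter19} introduced agreement graphs and an associated agreement distance $d_\AD$. Writing $d_\SNPR$ for the smallest number of SNPR operations that turn one network into the other, his result is the following.

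\begin{theorem}[{\cite[Corollary 5.5]{klawitter19}}]\label{t:klawitter}
Any two rooted binary phylogenetic networks $\cN$ and $\cN'$ on $X$ satisfy
$d_\AD(\cN,\cN')\le d_\SNPR(\cN,\cN')\le 6d_\AD(\cN,\cN')$.
\end{theorem}

Kelk, Linz, and Semple~\cite{kelk25} obtained a smaller factor in a more restricted setting. They give weight two to moving an edge and weight one to adding or deleting an edge. Their distance $d_\tc$ is the smallest weight of a sequence in which every network is tree-child~\cite{cardona09}. They compare it with $m_\tc$, the smallest total cut size of an agreement tree-child digraph.

\begin{theorem}[{\cite[Theorem 1]{kelk25}}]\label{t:kls}
Any two binary tree-child networks $\cN$ and $\cN'$ on $X$ satisfy
$\frac12 m_\tc(\cN,\cN')\le d_\tc(\cN,\cN')\le m_\tc(\cN,\cN')$.
\end{theorem}

In this paper, we extend cut size to every digraph that is displayed by both networks, and let $m(\cN,\cN')$ be the smallest total cut size of such a \emph{common digraph}. Formal definitions are given in Section~\ref{sec:common}. Let $d_w$ be the SNPR distance with the above weights and with no restriction on the networks in a sequence. Our main result holds for all rooted binary networks, covers the unweighted distance, and has a factor smaller than two for the weighted distance.

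\begin{theorem}\label{t:main}
Let $\cN$ and $\cN'$ be two rooted binary phylogenetic networks on $X$. Then
\begin{enumerate}[{\rm (i)}]
\item $\frac12 m(\cN,\cN')\le d_\SNPR(\cN,\cN')\le m(\cN,\cN')$, and
\item $m(\cN,\cN')\le d_w(\cN,\cN')\le \frac{15}{8}m(\cN,\cN')$.
\end{enumerate}
\end{theorem}

Both bounds in (i) and the lower bound in (ii) are tight. Whether Theorem~\ref{t:klawitter} is tight is noted as unknown in~\cite{kelk25}. Part (i) shows that its upper bound is not, and gives the correct constant. Here and below, $\delta$ is the absolute difference between the numbers of reticulations of $\cN$ and $\cN'$.

\begin{corollary}\label{c:ad}
Let $\cN$ and $\cN'$ be two rooted binary phylogenetic networks on $X$. Then
$$d_\SNPR(\cN,\cN')\le 2d_\AD(\cN,\cN')-\delta,$$
and the constant $2$ is best possible.
\end{corollary}

We also strengthen Theorem~\ref{t:kls} in its own setting. Part (i) below shows that $\frac12 m_\tc$ remains a lower bound when sequences may leave the class of tree-child networks. The lower bound in part (ii) is attained for every $\delta$ and every possible value of $d_\tc>\delta$.

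\begin{theorem}\label{t:tc}
Let $\cN$ and $\cN'$ be two binary tree-child networks on $X$. With all quantities evaluated at $(\cN,\cN')$, we have
\begin{enumerate}[{\rm (i)}]
\item $m\le d_w\le d_\tc\le m_\tc\le 2m-\delta$, and
\item either $d_\tc=m_\tc=\delta$, or $\frac12(m_\tc+\delta)+1\le d_\tc\le m_\tc$.
\end{enumerate}
\end{theorem}

One might hope that $d_w=m$ always holds. We disprove this with two networks for which $d_w=\frac32m$. Thus the best constant in Theorem~\ref{t:main}(ii) lies between $\frac32$ and $\frac{15}8$. We have not been able to determine it.

Several ingredients come from earlier work. Cut size and the weights are due to Kelk, Linz, and Semple. Unlabelled vertices of out-degree zero, which we allow in common digraphs, already occur in Klawitter's agreement graphs for rooted and for unrooted networks~\cite{klawitter19,klawitter20}. Attaching a loose end temporarily next to the root or a leaf is also a known device (see~\cite{klawitter19}). The main new step is to superimpose the two networks and exchange their edges in a single sweep (Lemma~\ref{l:sweep}). The constant $\frac{15}8$ comes from combining two sweeps that run in opposite directions.

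The paper is organised as follows. Section~\ref{sec:prelim} recalls networks and SNPR. Section~\ref{sec:common} introduces common digraphs, and Section~\ref{sec:prop} establishes their basic properties. Theorem~\ref{t:main}(i) and Corollary~\ref{c:ad} are proved in Section~\ref{sec:unweighted}, Theorem~\ref{t:main}(ii) in Section~\ref{sec:weighted}, and Theorem~\ref{t:tc} in Section~\ref{sec:tc}. Each of these three sections ends with examples. Section~\ref{sec:conclusion} contains some concluding remarks.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a non-empty finite set, and digraphs are finite and may have parallel edges. The \emph{degree} of a vertex is the sum of its in-degree and out-degree.

\medskip\noindent{\bf Phylogenetic networks.}
A \emph{rooted binary phylogenetic network on $X$}, or \emph{network} for short, is an acyclic digraph with the following vertices: a \emph{root} $\rho$ of in-degree zero and out-degree one; \emph{leaves} of in-degree one and out-degree zero, which form the set $X$; \emph{tree vertices} of in-degree one and out-degree two; and \emph{reticulations} of in-degree two and out-degree one. A network without reticulations is a \emph{tree}. A network is \emph{tree-child} if every vertex outside $X$ has a child of in-degree one. A subdivision of a network is called a \emph{subdivided network}. When we apply an operation or a distance to a subdivided network, we mean the underlying network.

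\medskip\noindent{\bf SNPR distances.}
There are three types of SNPR operation~\cite{bordewich17}. Each is allowed only if it creates no directed cycle.
\begin{itemize}
\item An SNPR$^+$ makes two subdivisions, with new vertices $u$ and $v$, and adds the edge $(u,v)$.
\item An SNPR$^-$ deletes an edge from a tree vertex to a reticulation and suppresses both ends.
\item An SNPR$^\pm$ deletes an edge $(u,v)$ whose tail is a tree vertex, suppresses $u$, subdivides an edge with a new vertex $u'$, and adds $(u',v)$.
\end{itemize}
Each operation can be undone by a single SNPR. For a sequence of operations, let $t^+$, $t^-$, and $t^\pm$ count the operations of each type. The sequence increases the number of reticulations by $t^+-t^-$. Its \emph{length} is $t^\pm+t^++t^-$ and its \emph{weight} is $2t^\pm+t^++t^-$.

We write $d_\SNPR(\cN,\cN')$ and $d_w(\cN,\cN')$ for the smallest length and the smallest weight of a sequence from $\cN$ to $\cN'$. For tree-child networks, $d_\tc(\cN,\cN')$ is the smallest weight of such a sequence in which all networks are tree-child. Clearly $d_w\le 2d_\SNPR$.

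An SNPR$^\pm$ can be replaced with an SNPR$^+$ followed by an SNPR$^-$: subdivide $(u,v)$ with a vertex $v'$, add $(u',v')$, and then delete $(u,v')$. Hence $d_w$ is always attained by a sequence with $t^\pm=0$.

\section{Common digraphs and their cut sizes}\label{sec:common}

\noindent{\bf Digraphs on $X$.}
A \emph{digraph on $X$} is an acyclic digraph $G$ whose vertex set contains the \emph{labelled} vertices $X\cup\{\rho\}$, and in which
\begin{itemize}
\item $\rho$ has in-degree zero, each element of $X$ has out-degree zero, and each labelled vertex has degree at most one;
\item each unlabelled vertex has degree at most three, and in-degree and out-degree at most two.
\end{itemize}
Isomorphisms fix the labelled vertices, and subgraphs always contain them.

A \emph{source} of $G$ is a vertex of in-degree zero other than $\rho$. A \emph{sink} of $G$ is a vertex of out-degree zero that is not in $X$. Thus $G$ is a subdivided network precisely if it has no source and no sink. Let $k(G)$, $q(G)$, and $r(G)$ be the numbers of sources, sinks, and vertices of in-degree two, respectively. Summing in-degrees gives
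\begin{equation}\label{eq:chi}
\chi(G):=|V(G)|-|E(G)|=1+k(G)-r(G).
\end{equation}
Subdividing an edge changes none of these four numbers.

We say that $H$ \emph{displays} $G$ if a subdivision of $G$ is isomorphic to a subgraph of a subdivision of $H$. This relation is transitive, because any two subdivisions of a digraph have a common subdivision.

To \emph{reduce} $G$, repeatedly delete an unlabelled vertex of degree at most one, or suppress a vertex of in-degree one and out-degree one, until neither is possible. The resulting \emph{reduced} digraph is displayed by $G$, and none of $\chi$, $k$, and $q$ has increased. Each unlabelled vertex of a reduced digraph has in-degree two or out-degree two. Therefore, if $H$ displays a reduced digraph $G$, then $H$ itself contains a subdivision of $G$. We call such a subgraph an \emph{embedding} of $G$, and identify the vertices of $G$ with their images in it.

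\medskip\noindent{\bf Common digraphs.}
If a network $\cN$ displays $G$, then the \emph{cut size} of $G$ in $\cN$ is
\begin{equation}\label{eq:cut}
c_\cN(G)=\chi(G)-\chi(\cN)=k(G)+r(\cN)-r(G).
\end{equation}
A \emph{common digraph} of $\cN$ and $\cN'$ is a digraph on $X$ that both display. We set
$$m(\cN,\cN')=\min\{c_\cN(G)+c_{\cN'}(G): G \text{ is a common digraph of $\cN$ and $\cN'$}\}.$$
The minimum is attained by a reduced digraph. Note that $c_{\cN'}(G)-c_\cN(G)=r(\cN')-r(\cN)$.

A \emph{defect} of $G$ is a vertex that has no child of in-degree one, and that is neither in $X$ nor an isolated $\rho$. Reducing a digraph without defects creates none. The agreement tree-child digraphs of~\cite{kelk25} are exactly the reduced common digraphs without defects. The cut size in~\cite{kelk25} is the number of edges of $\cN$ outside an \emph{extension}. An extension is a spanning subgraph that is grown from an embedding by adding one vertex and one edge at a time~\cite[Sections 3 and 4]{kelk25}. Such steps preserve $\chi$, so that cut size agrees with~\eqref{eq:cut}. Hence $m_\tc(\cN,\cN')$ is the minimum of $c_\cN(G)+c_{\cN'}(G)$ over all common digraphs without defects.

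\medskip\noindent{\bf Ears.}
Let $M$ be a subgraph of $H$. An \emph{ear} of $M$ in $H$ is a directed path of $H$ with at least one edge, whose two ends are in $M$ and whose edges and interior vertices are not. Adding an ear lowers $\chi$ by one. It creates no source or sink, and it destroys at most one of each. If two subdivided networks differ by an ear, then they are one SNPR$^+$ or SNPR$^-$ apart.

\section{Properties of common digraphs}\label{sec:prop}

We begin with a simple fact about ears that will be used freely.

\begin{lemma}\label{l:ears}
Let $H$ be a digraph on $X$, and let $M$ be a subgraph that contains all sources and sinks of $H$. Then each edge of $H$ outside $M$ lies on an ear of $M$, and $H$ can be built from $M$ by adding $\chi(M)-\chi(H)$ ears in turn. In particular, if $H$ is a subdivided network, then $k(M)$ and $q(M)$ are at most $\chi(M)-\chi(H)$.
\end{lemma}

\begin{proof}
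Every vertex outside $M$ has an incoming and an outgoing edge. As $H$ is acyclic, an edge outside $M$ can be extended backwards and forwards until it meets $M$. This gives an ear. Add it to $M$ and repeat.
\end{proof}

The next lemma adapts the usual argument for agreement forests~\cite{bordewich05}.

\begin{lemma}\label{l:track}
Let $\cN$ be a network that displays $G$, and consider an SNPR sequence from $\cN$ to $\cN'$. Then there is a digraph $G'$, displayed by both $G$ and $\cN'$, such that
$$\chi(G')\le\chi(G)+t^\pm+t^-\quad\text{and}\quad r(G')\ge r(G)-t^-.$$
\end{lemma}

\begin{proof}
By transitivity, it suffices to treat a single operation. For an SNPR$^+$, take $G'=G$. Otherwise the operation deletes an edge $e$. Let $M$ be a subdivision of $G$ inside a subdivision of $\cN$, and let $Q$ be the path that replaces $e$. We may assume that $Q$ has an interior vertex.

For an SNPR$^\pm$, obtain $G'$ from $M$ by deleting the first edge of $Q$, if it is present. This raises $\chi$ by at most one and does not change $r$. For an SNPR$^-$, delete from $M$ all edges and interior vertices of $Q$ that it contains. Each deleted edge, except for the last edge of $Q$, has its own deleted head. So $\chi$ rises by at most one, and $r$ drops by at most one. In both cases $\cN'$ displays $G'$.
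\end{proof}

\begin{corollary}\label{c:lower}
For any two networks $\cN$ and $\cN'$ on $X$, we have $m(\cN,\cN')\le d_w(\cN,\cN')$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:track} with $G=\cN$. Then $c_\cN(G')\le t^\pm+t^-$, and $c_{\cN'}(G')=c_\cN(G')+t^+-t^-\le t^\pm+t^+$.
\end{proof}

For the upper bounds, we superimpose the two networks. An \emph{overlay} of $\cN$ and $\cN'$ is a triple $(A,B,M)$ in which $A$ is a subdivision of $\cN$, $B$ is a subdivision of $\cN'$, and $M=A\cap B$, such that in $A\cup B$ each labelled vertex has degree one and each other vertex has degree at most three. The union $A\cup B$ may contain directed cycles.

In an overlay, all edges at labelled vertices lie in $M$. A source of $M$ has one incoming edge in $A$ and a different one in $B$, and so its only outgoing edge lies in $M$. The symmetric statement holds for sinks. Hence each source and each sink of $M$ is unlabelled, has degree one in $M$, and has degree two in each of $A$ and $B$.

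\begin{lemma}\label{l:overlay}
Let $G$ be a common digraph of $\cN$ and $\cN'$. Then there is an overlay $(A,B,M)$ with $\chi(M)\le\chi(G)$, $k(M)\le k(G)$, and $q(M)\le q(G)$.
\end{lemma}

\begin{proof}
We may assume that $G$ is reduced. Take an embedding of $G$ in each network, and identify the two images of each vertex of $G$.

Suppose that an edge of $G$ corresponds to a path with $i$ interior vertices in $\cN$ and to a path with $j$ interior vertices in $\cN'$. Subdivide the last edge of the first path $j$ times and the first edge of the second path $i$ times, and identify the two paths. Each interior vertex of the resulting path has degree three in at most one of the two subdivided networks. Do this for every edge of $G$.

Each source $v$ of $G$ has exactly one incoming edge in each network. Subdivide both edges, and identify the two new edges directed into $v$, together with their tails. Treat the outgoing edges of each sink of $G$ in the same way.

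All edges at a vertex of $G$ are now shared, and every other vertex has degree at most three in the union. So we have an overlay. Its intersection $M$ is a subdivision of $G$ with a pendant edge added at each source and each sink. Thus $M$ and $G$ have the same values of $\chi$, $k$, and $q$.
\end{proof}

\begin{lemma}\label{l:sweep}
Let $(A,B,M)$ be an overlay of $\cN$ and $\cN'$, and let $\ell=c_\cN(M)+c_{\cN'}(M)$. Then there are acyclic digraphs $A=H_0,H_1,\ldots,H_\ell=B$, each containing $M$ and contained in $A\cup B$, such that
\begin{enumerate}[{\rm (i)}]
\item consecutive digraphs differ by adding or removing an ear, and
\item no $H_i$ has a sink, and each source of each $H_i$ is a source of $M$.
\end{enumerate}
The same holds with the words source and sink interchanged.
\end{lemma}

\begin{proof}
List the vertices of $M$ as $v_1,\ldots,v_n$ according to a topological order of $A$. For $0\le i\le n$, let $A_i$ be the union of the ears of $M$ in $A$ that start in $\{v_{i+1},\ldots,v_n\}$. Let $B_i$ be the union of the ears of $M$ in $B$ that start in $\{v_1,\ldots,v_i\}$. Set
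$$K_i=M\cup A_i\cup B_i\quad\text{and, for $i\ge1$,}\quad K_i^+=M\cup A_{i-1}\cup B_i.$$
Then $K_0=A$ and $K_n=B$, and $K_i^+$ contains both $K_{i-1}$ and $K_i$.

We first show that $K_i^+$ is acyclic. Let $Z$ consist of $v_{i+1},\ldots,v_n$ and the vertices of $A_{i-1}$ outside $M$. Every edge of $A_{i-1}$ has its head in $Z$, and no edge of $B_i$ has its tail in $Z$. So every edge of $K_i^+$ with its tail in $Z$ is an edge of $A$ and has its head in $Z$. It follows that a directed cycle that meets $Z$ lies in $A$. A directed cycle that avoids $Z$ uses no edge of $A_{i-1}$, and so lies in $B$. Neither is possible.

A vertex of $K_i$ or $K_i^+$ outside $M$ is interior to an ear, so it is not a source or a sink. A sink of $M$ starts an ear in $A$ and an ear in $B$, and $K_i$ contains one of the two. Hence each $K_i$ has the property in (ii).

By Lemma~\ref{l:ears}, we can pass from $K_{i-1}$ to $K_i^+$ by adding ears, and from $K_i^+$ to $K_i$ by removing ears. Each digraph on the way is a subgraph of $K_i^+$ that is obtained from $K_{i-1}$ or $K_i$ by adding ears. It is therefore acyclic and satisfies (ii). Since $A\cap B=M$, the number of ears added in step $i$ is $\chi(M\cup B_{i-1})-\chi(M\cup B_i)$, and these numbers sum to $c_{\cN'}(M)$. Similarly, $c_\cN(M)$ ears are removed in total.

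For the last statement, apply the same argument with all edges reversed.
\end{proof}

\section{Bounding the SNPR distance}\label{sec:unweighted}

The digraphs in Lemma~\ref{l:sweep} fail to be subdivided networks only because they may have sources. We attach these sources to the edge at the root.

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
By Corollary~\ref{c:lower}, we have $m\le d_w\le2d_\SNPR$. For the upper bound, Lemmas~\ref{l:overlay} and~\ref{l:sweep} give an overlay $(A,B,M)$ and a sequence $H_0,\ldots,H_\ell$ of digraphs without sinks, where $\ell\le m(\cN,\cN')$.

A \emph{completion} of $H_i$ is obtained by subdividing the edge at $\rho$ with $k(H_i)$ new vertices, and adding edges that match the new vertices to the sources of $H_i$. Every completion is a subdivided network, and $A$ and $B$ are their own completions. Let $H$ and $H'=H\cup Q$ be consecutive members of the sequence, in either order, where $Q$ is an ear from $u$ to $v$. It suffices to show that one SNPR turns any completion of either digraph into some completion of the other.

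The vertices $u$ and $v$ are unlabelled and are not sinks of $H$. Moreover, $u$ is not a source of $H$, since a source of $M$ has only one outgoing edge in $A\cup B$. So $u$ has in-degree one and out-degree one in $H$.

If $v$ is not a source of $H$, then $H$ and $H'$ have the same sources. Adding or removing $Q$ is then an SNPR$^+$ or SNPR$^-$ between completions.

Now suppose that $v$ is a source of $H$. In a completion of $H$, delete the edge into $v$, suppress its tail, and add $Q$. This is an SNPR$^\pm$, and it yields a completion of $H'$. Conversely, in a completion of $H'$, remove $Q$, subdivide the edge at $\rho$, and join the new vertex to $v$. This is an SNPR$^\pm$ that yields a completion of $H$. Hence $d_\SNPR(\cN,\cN')\le\ell$.
\end{proof}

We next recall the agreement distance. A \emph{pruning} detaches an edge from an end that is labelled or has degree three. The edge receives a new unlabelled end of degree one, called a \emph{sprout}, and the old end is suppressed if it now has in-degree one and out-degree one. Suppose that $r(\cN')=r(\cN)+\delta$. By~\cite[Lemma 3.1 and Section 4]{klawitter19}, we have $d_\AD(\cN,\cN')=s+\delta$, where $s$ is the smallest number of sprouts in a digraph $G$ with the following two properties: $G$ can be obtained from $\cN$ by prunings, and the disjoint union of $G$ with $\delta$ single edges can be obtained from $\cN'$ by prunings.

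\begin{proof}[Proof of Corollary~\ref{c:ad}]
The result of a pruning is displayed by the digraph to which it is applied. A pruning raises both $\chi$ and the number of sprouts by one. So $G$ as above is a common digraph with $c_\cN(G)=s$ and $c_{\cN'}(G)=s+\delta$. By Theorem~\ref{t:main}(i),
\begin{equation}\label{eq:ad}
d_\SNPR\le m\le 2s+\delta=2d_\AD-\delta.
\end{equation}
Proposition~\ref{p:tight} below shows that the constant $2$ cannot be lowered.
\end{proof}

For two trees, no reduced common digraph has a defect, so $m=m_\tc$. Also $m_\tc=2d_\rSPR$ for trees~\cite[Section 6]{kelk25}. As an rSPR is an SNPR$^\pm$, both lower bounds in Theorem~\ref{t:main} are attained by all pairs of trees. The upper bound in (i) is attained as well, even when $\delta=0$.

\begin{proposition}\label{p:tight}
For each integer $j\ge1$, there are networks $\cN$ and $\cN'$, each with $j$ reticulations, such that
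$d_\SNPR(\cN,\cN')=m(\cN,\cN')=2d_\AD(\cN,\cN')=2j$.
\end{proposition}

\begin{proof}
Let $\cT$ be a tree with leaves $x_i,y_i,z_i$ for $1\le i\le j$, in which $x_i$ and $y_i$ have a common parent. Obtain $\cN$ by applying, for each $i$, an SNPR$^+$ that adds an edge from the pendant edge of $z_i$ to that of $x_i$. Define $\cN'$ in the same way with $y_i$ in place of $x_i$. Pruning the added edges at their heads gives the same digraph in both cases, so $d_\AD\le j$. By~\eqref{eq:ad}, it remains to show that $d_\SNPR\ge2j$.

Take any SNPR sequence from $\cN$ to $\cN'$, and note that $t^+=t^-$. Lemma~\ref{l:track} gives a common digraph $G$ with
$$\chi(G)\le1-j+t^\pm+t^-\quad\text{and}\quad r(G)\ge j-t^-.$$
A vertex $h$ of in-degree two in $G$ corresponds to the parent of some $x_i$ in $\cN$, and to the parent of some $y_{i'}$ in $\cN'$. Neither leaf lies below a reticulation in both networks, so neither is a descendant of $h$ in $G$. Hence the component of $G$ that contains $x_i$ is a directed path, possibly trivial, from a source to $x_i$. The same is true for $y_{i'}$.

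Different choices of $h$ give different leaves, and so $k(G)\ge2r(G)$. By~\eqref{eq:chi}, we get $\chi(G)\ge1+r(G)\ge1+j-t^-$. Therefore the length $t^\pm+2t^-$ of the sequence is at least $2j$.
\end{proof}

\section{Bounding the weighted SNPR distance}\label{sec:weighted}

Let $(A,B,M)$ be an overlay, and fix a leaf $x\in X$. To \emph{cap} a source $v$ of $M$, subdivide the edge at $\rho$ and add an edge from the new vertex to $v$. To \emph{cap} a sink $v$ of $M$, subdivide the edge at $x$ and add an edge from $v$ to the new vertex. In both cases, the change is made in all of $A$, $B$, and $M$.

Capping creates no directed cycle in $A$ or $B$, and $v$ had degree two in both. So capping is one SNPR$^+$ on each network, and it does not change the cut sizes of $M$. Afterwards, $v$ is no longer a source or sink of $M$. The new triple need not be an overlay, but $M$ is still a common subgraph of $A$ and $B$, and further sources and sinks can be capped in the same way.

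\begin{lemma}\label{l:one-sided}
Let $G$ be a common digraph of $\cN$ and $\cN'$. Then
$$d_w(\cN,\cN')\le c_\cN(G)+c_{\cN'}(G)+2\min\{k(G),q(G)\}.$$
\end{lemma}

\begin{proof}
Take an overlay $(A,B,M)$ as in Lemma~\ref{l:overlay}. First suppose that $G$ has no source or has no sink. Then the same holds for $M$. In the appropriate version of Lemma~\ref{l:sweep}, every $H_i$ is a subdivided network, and each step has weight one. This gives the bound.

In general, cap all sources of $M$ or all sinks of $M$, whichever are fewer. This has total weight at most $2\min\{k(G),q(G)\}$. Now apply the first case to the two new networks and their common digraph $M$.
\end{proof}

With Lemma~\ref{l:ears}, this already gives $d_w\le2m-\delta$. To get below a factor of two, we let one temporary edge deal with a sink and a source at the same time.

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
The lower bound is Corollary~\ref{c:lower}. We prove the upper bound by induction on $m=m(\cN,\cN')$. If $m=0$, then an optimal common digraph has no source by~\eqref{eq:cut}, and Lemma~\ref{l:one-sided} gives $d_w=0$.

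Let $m\ge1$. By Lemma~\ref{l:overlay}, there is an overlay $(A,B,M)$ with $c+c'=m$, where $c=c_\cN(M)$ and $c'=c_{\cN'}(M)$. By symmetry, we may assume that $c'\le c$.

Suppose that $M$ has an ear $Q$ in $B$ such that $A\cup Q$ is acyclic. Then $A\cup Q$ is a subdivided network that is one SNPR$^+$ from $\cN$. The digraph $M\cup Q$ has cut size $c$ in this network and cut size $c'-1$ in $\cN'$. By induction, $d_w\le1+\frac{15}8(m-1)$, as required.

So assume that there is no such ear. Fix a topological order of $A$ that begins with $\rho$ and ends with the elements of $X$. By our assumption,
\begin{center}
($*$)\quad the last vertex of each ear of $M$ in $B$ precedes its first vertex in this order.
\end{center}
Split $V(A)$ into an initial segment $V_1$ containing $\rho$ and a final segment $V_2$ containing $X$. Consider the number of sinks of $M$ in $V_1$ minus the number of sources of $M$ in $V_2$. As $V_1$ grows, this difference moves from $-k(M)$ to $q(M)$ in steps of at most one. So we can choose the split such that the two numbers are equal. Let $p$ be their common value. We establish two bounds in terms of $p$.

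\begin{sublemma}\label{s:first}
$d_w(\cN,\cN')\le m+c+2p$.
\end{sublemma}

Starting from $M$, take each source of $M$ in $V_1$ in turn, and add an ear that ends there by walking backwards in $A$. These ears lie in $V_1$. Then take each sink of $M$ in $V_2$ in turn, and add an ear that starts there by walking forwards in $A$. These ears lie in $V_2$. In each case the first edge of the walk has not been used before, so the ear exists. By Lemma~\ref{l:ears}, we have $c\ge(k(M)-p)+(q(M)-p)$. Hence $2\min\{k(M),q(M)\}\le c+2p$, and~\ref{s:first} follows from Lemma~\ref{l:one-sided}.

\begin{sublemma}\label{s:second}
$d_w(\cN,\cN')\le m+4c'-6p$.
\end{sublemma}

Starting from $M$, take each sink of $M$ in $V_1$ in turn, and add an ear that starts there by walking forwards in $B$. Let $B_1$ be the union of these $p$ ears. Every edge of $B_1$ lies on an ear of $M$ that starts in $V_1$ and so, by ($*$), ends in $V_1$. Symmetrically, walking backwards in $B$ from the sources of $M$ in $V_2$ gives a union $B_2$ of $p$ ears that meets $M$ only in $V_2$. If $B_1$ and $B_2$ had a vertex in common, then $B$ would contain an ear of $M$ from $V_1$ to $V_2$, contrary to ($*$). So they are disjoint, and $H=M\cup B_1\cup B_2$ satisfies $\chi(H)-\chi(B)=c'-2p$.

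By Lemma~\ref{l:ears}, $H$ has at most $c'-2p$ sources and at most $c'-2p$ sinks. The former are sources of $M$ in $V_1$, and the latter are sinks of $M$ in $V_2$. Cap all of them. This has total weight at most $4(c'-2p)$. Put the new vertices next to $\rho$ into $V_1$ and those next to $x$ into $V_2$, and keep the names $A$, $B$, $M$, and $H$ for the enlarged digraphs. Now $H$ is a subdivided network, no edge of $A$ goes from $V_2$ to $V_1$, and the cut sizes of $M$ and $H$ are unchanged. It remains to show that $d_w(A,B)\le m+2p$.

Let $F$ be a set of $p$ new edges that match the sinks of $M$ in $V_1$ to the sources of $M$ in $V_2$. The ends of these edges were not capped, so they have degree two in $A$ and in $B$. Let $A_2$ be the union of the ears of $M$ in $A$ that start in $V_2$. These ears lie in $V_2$. Define
$$L_1=A\cup F,\qquad L_2=M\cup F\cup B_1\cup A_2,\qquad L_3=H\cup F.$$

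We check that these are subdivided networks. Add the vertices of $B_1$ to $V_1$ and those of $B_2$ to $V_2$. In each $L_i$, no edge goes from $V_2$ to $V_1$, and each of $V_1$ and $V_2$ induces a subgraph of $A$ or of $B$. So $L_i$ is acyclic. The edges at any one vertex all belong to $A\cup F$ or all belong to $B\cup F$, so the degree conditions hold. Clearly $L_1$ and $L_3$ have no source or sink. The subgraph $M\cup F\cup A_2$ of $L_2$ has no sink, since each sink of $M$ starts an edge of $F$ or of $A_2$. The subgraph $M\cup F\cup B_1$ of $L_2$ has no source, since each source of $M$ in $V_2$ is entered by $F$ and, as $H$ has no source, each one in $V_1$ is entered by $B_1$. As $L_2$ is obtained from either subgraph by adding ears, it has no source or sink.

Let $a=\chi(M)-\chi(M\cup A_2)$. The table gives a common digraph for each of four consecutive pairs.
\begin{center}
\renewcommand{\arraystretch}{1.2}
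\begin{tabular}{l|l|l|l}
pair & common digraph & which has no & sum of cut sizes\\ \hline
$A$, $L_1$ & $A$ & source & $0+p$\\
$L_1$, $L_2$ & $M\cup F\cup A_2$ & sink & $(c-a)+p$\\
$L_2$, $L_3$ & $M\cup F\cup B_1$ & source & $a+p$\\
$L_3$, $B$ & $H$ & source & $p+(c'-2p)$
\end{tabular}
\end{center}
Applying Lemma~\ref{l:one-sided} to each row gives $d_w(A,B)\le c+c'+2p$. This establishes~\ref{s:second}.

Finally, add three times~\ref{s:first} to~\ref{s:second}. Since $c'\le c$, we obtain
$$4d_w(\cN,\cN')\le4m+3c+4c'\le4m+\tfrac72m,$$
and so $d_w(\cN,\cN')\le\frac{15}8m$.
\end{proof}

The next result shows that $m$ does not characterise $d_w$, and that $\frac{15}8$ cannot be replaced with a constant smaller than $\frac32$.

\begin{proposition}\label{p:gap}
There are networks $\cN$ and $\cN'$ with $m(\cN,\cN')=4$ and $d_w(\cN,\cN')=6$.
\end{proposition}

\begin{proof}
Let $X=\{x_1,x_2,y_1,y_2,z\}$. Let $D$ be the digraph on $X$ whose two components have edge sets
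$$\{(\rho,g),(g,x),(g,y),(x,x_1),(x,x_2),(y,y_1),(y,y_2)\}\ \text{ and }\ \{(u,v),(u,h),(v,h),(v,z)\}.$$
Obtain $\cN$ from $D$ by subdividing $(x,x_2)$ with $a$ and $(g,y)$ with $b$, and adding $(a,u)$ and $(h,b)$. Symmetrically, obtain $\cN'$ by subdividing $(y,y_2)$ with $a'$ and $(g,x)$ with $b'$, and adding $(a',u)$ and $(h,b')$. Both networks have two reticulations, and $D$ has cut size two in each.

\begin{sublemma}\label{s:unique}
Let $G$ be a reduced common digraph of cut size at most two, with embeddings $M$ in $\cN$ and $M'$ in $\cN'$. Then $M=\cN-\{(a,u),(h,b)\}$ and $M'=\cN'-\{(a',u),(h,b')\}$.
\end{sublemma}

By~\eqref{eq:cut}, we have $k(G)\le r(G)\le2$. No leaf lies below a reticulation in both networks. So no vertex of in-degree two in $G$ has a leaf as a descendant.

Suppose that $b$ has in-degree two in $M$. Then $(b,y)\notin M$. So either $y_1$ and $y_2$ are isolated in $G$, or they form a component together with a common parent. In the second case, the image of this component in $\cN'$ contains $a'$, and so $G$ has no directed path from $\rho$ to $z$. In both cases, $G$ has two sources from each of which one of $y_1$, $y_2$, and $z$ can be reached. Thus $r(G)=2$, and $b'$ has in-degree two in $M'$. But then the component of $x_1$ has no other labelled vertex, except perhaps $x_2$, and it contains a third source. This is a contradiction. By symmetry, $b'$ does not have in-degree two in $M'$.

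If $r(G)=0$, then $k(G)=0$ and $G$ is a tree. This is impossible, as $x_1$ and $x_2$ have a common parent in every tree displayed by $\cN'$ and in no tree displayed by $\cN$. Hence $r(G)=1$ and $k(G)\le1$. The vertex of in-degree two is a sink of $G$, and it corresponds to $h$ in both networks.

So $G-h$ is a forest with at most two components that is displayed by the subdivided trees $\cN-h$ and $\cN'-h$. These trees disagree on $\{x_1,x_2,z\}$ and on $\{y_1,y_2,z\}$. Therefore the component that does not contain $z$ contains some $x_i$ and some $y_j$, and its images contain both $x$ and $y$. The labelled vertices in the component of $z$ then lie in $\{z,x_2\}$ because of $\cN$, and in $\{z,y_2\}$ because of $\cN'$. So $z$ is the only one, and both $M$ and $M'$ contain the subdivided first component of $D$.

If $(a,u)\in M$, then $h$ is a descendant in $G$ of the parent of $x_1$, which is impossible in $\cN'$. So $u$ is a source of $M$. As it is the only source, $(u,v)$ and $(v,z)$ are in $M$. Together with symmetry, this proves~\ref{s:unique}.

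It follows that $m=4$. Lemma~\ref{l:one-sided} gives $d_w\le6$, and $d_w$ is even because $\delta=0$. Suppose that $d_w=4$, and take a sequence of weight four with $t^\pm=0$. Let $\cL$ be the network that follows $\cN$. By Corollary~\ref{c:lower}, $\cL$ and $\cN'$ have a reduced common digraph $G$ with $c_\cL(G)+c_{\cN'}(G)\le3$.

If $\cL$ arises from an SNPR$^-$, then $c_{\cN'}(G)\le2$, and $G$ has an embedding in $\cN$ that avoids the deleted edge. By~\ref{s:unique}, this edge is $(a,u)$ or $(h,b)$. But neither goes from a tree vertex to a reticulation.

So $\cL$ arises from an SNPR$^+$ that adds an edge $f$, and $c_{\cN'}(G)\le1$. Fix embeddings of $G$ in $\cL$ and $\cN'$. Delete the edge of $G$ whose path in $\cL$ uses $f$, if there is one, and then repeatedly delete unlabelled vertices of degree at most one. The resulting subgraph $G_0$ of $G$ is a common digraph of $\cN$ and $\cN'$ with cut size at most two. By~\ref{s:unique}, $G_0$ is a subdivision of $D$, and both embeddings place its vertices $x$, $y$, $u$, and $h$ on the vertices with the same names.

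Since $c_{\cN'}(G)\le1$, the embedding of $G$ in $\cN'$ also contains $(a',u)$ or $(h,b')$. So $G$, and hence $\cL$, has a directed path from $y$ to $u$ or from $h$ to $x$. However $\cN$, and hence $\cL$, has directed paths from $u$ to $y$ and from $x$ to $h$. Thus $\cL$ has a directed cycle, a contradiction.
\end{proof}

\section{Bounding the tree-child SNPR distance}\label{sec:tc}

To prove Theorem~\ref{t:tc}, we count the defects of a common digraph and then remove them. A \emph{tree path} is a directed path in which every vertex other than the first has in-degree one.

\begin{lemma}\label{l:count}
Let $G$ and $D$ be reduced digraphs on $X$ such that $G$ has no defect and displays $D$. Then the number of defects of $D$ is at most $k(D)-k(G)$, which is at most $\chi(D)-\chi(G)$.
\end{lemma}

\begin{proof}
Fix an embedding $M$ of $D$ in $G$. From each defect of $D$, follow a tree path of $G$ until it first meets another vertex of $D$. This is possible because $G$ has no defect and all leaves are vertices of $D$. Do the same from each source of $G$ that is not a vertex of $D$. To each source of $G$ that is a vertex of $D$, assign the trivial path.

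Each of these paths ends at a source of $D$. This is clear for the trivial paths. If a non-trivial path does not end at a source, then its last edge is in $M$ and, tracing backwards, so is the whole path. Its first vertex is then a vertex of $D$ with a child of in-degree one in $D$, contrary to its choice.

The paths have distinct last vertices. Indeed, if two tree paths end at the same vertex, then one is a final segment of the other. But no path starts at an interior vertex of another, since interior vertices are neither vertices of $D$ nor sources of $G$. Also, a source of $G$ cannot end a non-trivial path. This proves the first bound. The second follows from~\eqref{eq:chi}, as $r(D)\le r(G)$.
\end{proof}

The case analysis in the next proof is a condensed form of one in~\cite[Section 6]{kelk25}.

\begin{lemma}\label{l:repair}
A reduced digraph $D$ on $X$ with $j$ defects displays a digraph $D'$ without defects such that $\chi(D')\le\chi(D)+j$.
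\end{lemma}

\begin{proof}
Give each defect $v$ an auxiliary leaf, as follows. If $v$ has out-degree zero, attach the leaf to $v$. Otherwise, attach it to a new vertex that subdivides an edge out of $v$. Regarding the auxiliary leaves as labelled, we obtain a reduced digraph without defects and with the same value of $\chi$. We now remove the auxiliary leaves one at a time. Let $z$ be one of them.
\begin{itemize}
\item If $z$ is isolated or its parent is $\rho$, delete $z$.
\item If the parent $u$ of $z$ has in-degree two, delete $z$ and $u$.
\item Otherwise, the parent $u$ of $z$ has a second child $w$. Delete $z$ and, if $w$ has in-degree two, delete the edge into $w$ whose tail is not $u$.
\end{itemize}
In each case, $\chi$ rises by at most one. No defect is created, because a vertex that loses a child of in-degree two keeps its child of in-degree one, and in the last case $w$ ends up with in-degree one. Reduce the digraph and continue. The final digraph has no auxiliary leaves, and so it is displayed by $D$.
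\end{proof}

The first cut can be repaired at no cost.

\begin{lemma}\label{l:first}
Let $\cN$ and $\cL$ be tree-child networks that have a common digraph of cut size at most one in $\cN$. Then they have such a common digraph that is reduced and has no defect.
\end{lemma}

\begin{proof}
Let $D$ be a reduced common digraph with $c_\cN(D)\le1$, and suppose that it has a defect $v$. By Lemma~\ref{l:count}, $v$ is its only defect and $D$ has exactly one source $w$. In each of $\cN$ and $\cL$, the proof of that lemma gives a non-trivial tree path from $v$ to $w$. This path finishes with an ear of the embedding of $D$. The ear starts at $v$ if $v$ has out-degree zero in $D$. Otherwise it starts in the interior of the path that represents an edge out of $v$.

If $v$ has out-degree at most one, then adding the ear to $D$ gives the same digraph, up to subdivision, for both networks. This digraph has no defect and has cut size zero in $\cN$.

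Suppose that $v$ has out-degree two, and let $e$ be one of its outgoing edges. As $v\ne w$, the vertex $v$ has in-degree one. Obtain $G$ from $D$ by replacing $e$ with $(v,w)$. Then $G$ has no defect and $\chi(G)=\chi(D)$. Moreover, each of the two networks displays $G$. If its ear starts on $e$, discard the part of $e$ below the ear. If its ear starts on the other outgoing edge, discard $e$ and let the first vertex of the ear take the role of $v$.

In either case, reducing the new digraph completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tc}]
We may assume that $r(\cN')=r(\cN)+\delta$. The inequalities $m\le d_w\le d_\tc\le m_\tc$ follow from Corollary~\ref{c:lower}, the definitions, and the upper bound in Theorem~\ref{t:kls}.

Let $D$ be a reduced common digraph that attains $m$, so that $c_\cN(D)=\frac12(m-\delta)$. By Lemma~\ref{l:count} with $G=\cN$, it has at most $c_\cN(D)$ defects. Lemma~\ref{l:repair} now gives $m_\tc\le m+2c_\cN(D)=2m-\delta$. This proves (i).

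For (ii), take a sequence of tree-child networks from $\cN$ to $\cN'$ with weight $d_\tc$. Let $s=t^\pm+t^-$, so that $d_\tc=2s+\delta$. If $s=0$, then $\cN'$ displays $\cN$, and $d_\tc=m_\tc=\delta$.

Suppose that $s\ge1$. Let $\cL$ be the network produced by the first operation that is not an SNPR$^+$. By Lemmas~\ref{l:track} and~\ref{l:first}, $\cN$ and $\cL$ have a reduced common digraph $G$ without defects such that $\chi(G)\le\chi(\cN)+1$. Applying Lemma~\ref{l:track} to the rest of the sequence gives a reduced digraph $D$, displayed by $G$ and $\cN'$, with $\chi(D)\le\chi(G)+s-1$. By Lemma~\ref{l:count}, $D$ has at most $s-1$ defects. So Lemma~\ref{l:repair} gives a common digraph $D'$ of $\cN$ and $\cN'$ without defects such that
$$c_\cN(D')\le1+2(s-1)=2s-1.$$
Hence $m_\tc\le2(2s-1)+\delta=2d_\tc-\delta-2$, as required.
\end{proof}

Every value of $d_\tc$ greater than $\delta$ has the form $2s+\delta$ with $s\ge1$. We show that the lower bound in Theorem~\ref{t:tc}(ii) is attained at each such value, starting from the examples in~\cite{kelk25}.

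\begin{proposition}\label{p:sharp}
For all integers $s\ge1$ and $\delta\ge0$, there are two tree-child networks whose numbers of reticulations differ by $\delta$, and for which $d_\tc=2s+\delta$ and $m_\tc=4s-2+\delta$.
\end{proposition}

\begin{proof}
Let $\delta=0$. For $s=1$, take two distinct trees that are one rSPR apart. For each $s\ge2$, the last proposition of~\cite[Section 6]{kelk25} and its proof give tree-child networks, each with $s-1$ reticulations, for which $d_\tc=2s$ and $m_\tc=4s-2$. Denote the pair for $\delta=0$ by $\cN$ and $\cN'$.

Now let $\delta\ge1$. On a new leaf set $Y$, choose a tree $\cT$ and a network $\cK$ that is obtained from $\cT$ by $\delta$ SNPR$^+$ operations through tree-child networks, for example as in Proposition~\ref{p:tight}. Fix a leaf $x$. Obtain $\cN_*$ from $\cN$ by replacing $x$ with $\cT-\rho$, and $\cN'_*$ from $\cN'$ by replacing $x$ with $\cK-\rho$. In each network, call the inserted subgraph the \emph{new part}. Exactly one edge enters it. Clearly $d_\tc(\cN_*,\cN'_*)\le2s+\delta$.

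Let $D_*$ be a reduced common digraph of $\cN_*$ and $\cN'_*$ without defects, and fix an embedding in each. A vertex of out-degree two in $D_*$ starts two edge-disjoint paths to leaves, obtained by following a tree path from each child. If it lies in one new part, then both leaves are in $Y$, and so it lies in the other new part as well. No vertex of in-degree two in $D_*$ lies in either new part. Otherwise, one of its parents would lie there too. This parent has out-degree two, so it would lie in $\cT$, and then so would its child of in-degree two. Hence the same set $Z$ of vertices of $D_*$ lies in both new parts.

Obtain $D$ from $D_*$ by replacing $Z$ with the leaf $x$. If an edge enters $Z$, redirect it to $x$. If none does, then $x$ is isolated and $Z$ contained a source. So $D$ is a common digraph of $\cN$ and $\cN'$ without defects, with $r(D)=r(D_*)$ and $k(D)\le k(D_*)$. By~\eqref{eq:cut}, we have $c_{\cN_*}(D_*)\ge c_\cN(D)\ge2s-1$. Thus $m_\tc(\cN_*,\cN'_*)\ge4s-2+\delta$. By Theorem~\ref{t:tc}(ii), this inequality and the one for $d_\tc$ are both equalities.
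\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For any two rooted binary phylogenetic networks, the measure $m$ lies between the unweighted and the weighted SNPR distance. It determines the former up to a factor of two, which is optimal for $m$, and the latter up to a factor of $\frac{15}8$.

Kelk, Linz, and Semple~\cite{kelk25} asked about other choices of weights. For sequences through arbitrary networks, Theorem~\ref{t:main} covers the following range. Give an SNPR$^\pm$ weight $\alpha\ge1$ and the other two operations weight one. If $\alpha\ge2$, then the resulting distance equals $d_w$. If $1\le\alpha\le2$, then it lies between $\frac\alpha2d_w$ and $\alpha d_\SNPR$, and hence between $\frac\alpha2m$ and $\alpha m$. We do not know whether a factor of two can be achieved when $\alpha<1$.

Two further questions remain. The first is to find the largest possible ratio $d_w/m$, which lies between $\frac32$ and $\frac{15}8$. The second concerns $d_\tc$. By Proposition~\ref{p:sharp}, the factor two in its comparison with $m_\tc$ cannot be lowered, but its comparison with $m$ might allow a smaller factor. The proof of Theorem~\ref{t:main}(ii) does not settle this, because its intermediate networks need not be tree-child. An exact static description of any of the three distances is still open.

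\end{document}
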